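# Riddled and Intermingled Basins in 2D Maps from Discrete Population Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fractal and apparently riddled basins have been observed numerically in three planar maps built from coupled logistic equations. We prove that basin boundaries of positive area occur in all three models, for sets of parameters of positive Lebesgue measure. For positive coupling, two of the models have a synchronized chaotic attractor whose basin is riddled by escaping orbits. For negative coupling, all three have intermingled basins. In the competition model, $\lambda=-1/2$ is an explicit example.

**Keywords:** riddled basin, intermingled basins, two-dimensional map, intermittency.

## 1 Introduction

The fate of two interacting populations may depend on their initial sizes in a very intricate way. Fournier-Prunaret and López-Ruiz [1] illustrated this with three maps $T_1,T_2,T_3$ with multiplicative logistic coupling. Their pictures show self-similar basins, fractal boundaries, and basins which they call riddled because magnification does not separate them. The evidence in [1–4] is numerical, supported by the study of critical curves. We know of no earlier proof that one of these maps has a riddled basin, or a basin boundary of dimension greater than one.

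Riddled basins, and the role of the transverse Lyapunov exponent, were introduced in [5] and studied further in [6]. Intermingled basins have been established for skew products [7,10] and for a different two-species system [9]. The closest earlier result is that of Alexander, Hunt, Kan and Yorke [8], who treated the quadratic triangle map for a set of parameters of positive measure. The idea that crossing attractors intermingle their basins comes from [5,8].

Here we prove riddling or intermingling for each map of [1], for a set of parameters of positive measure. The basin boundaries have positive area, so their Hausdorff dimension is two. Two ingredients make this possible. First, one transversally attracting cycle, combined with the intermittency theorem of Homburg and Young [11], yields many chaotic parameters with negative transverse exponent. This works even if the exponent at the limiting parameter is positive. Second, a zero of the transverse multiplier makes the riddling global.

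Section 2 presents the models, states the results and selects the parameters. Section 3 treats riddling by the basin of infinity. Section 4 treats coexisting attractors and their boundaries.

## 2 The models

The maps of [1] depend on a real parameter $\lambda$:

$$T_1(x,y)=\big(\lambda(3x+1)y(1-y),\ \lambda(3y+1)x(1-x)\big),$$

$$T_2(x,y)=\big(x',\ \lambda(3x'+1)y(1-y)\big),\qquad x'=\lambda(3y+1)x(1-x),$$

$$T_3(x,y)=\big(\lambda(4-3y)x(1-x),\ \lambda(4-3x)y(1-y)\big).$$

Let $\sigma(x,y)=(y,x)$. The symbiosis map $S=\sigma\circ T_1$ and the competition map $T_3$ commute with $\sigma$. Since $T_1^n=\sigma^nS^n$, it suffices to study $S$ in place of $T_1$. We also have $T_2=F^2$, where $F(x,y)=(y,\lambda(3y+1)x(1-x))$.

Along the diagonal we use $u=(x+y)/2$ and $v=(x-y)/2$. Along the $y$-axis we use $u=y$ and $v=x$. In the five cases below the map takes the form

$$T(u,v)=(u',v')=\big(f(u)+v\,g(u,v),\ v\,h(u,v)\big),$$

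with $f,g,h$ polynomial. The transverse multiplier is $b(u)=h(u,0)$.

| Case | Map and line | $f(u)$ | $b(u)$ | $z$ | $\lambda_0$ |
|---|---|---|---|---|---|
| (a) | $S$, diagonal | $\lambda u(1-u)(1+3u)$ | $\lambda(1-3u)(1+u)$ | $1/3$ | $\lambda^*$ |
| (b) | $T_3$, diagonal | $\lambda u(1-u)(4-3u)$ | $\lambda(2-u)(2-3u)$ | $2/3$ | $\lambda^*$ |
| (c) | $S$, axis | $\lambda u(1-u)$ | $\lambda(1+3u)$ | $-1/3$ | $-2$ |
| (d) | $T_2$, axis | $\lambda u(1-u)$ | $\lambda(1+3u)$ | $-1/3$ | $-2$ |
| (e) | $T_3$, axis | $4\lambda u(1-u)$ | $\lambda(4-3u)$ | $4/3$ | $-1/2$ |

Here $\lambda^*=243/(70+26\sqrt{13})\in(1.484,1.4841)$. At $\lambda_0$, the map $f$ is conjugate to the full tent map on an interval $I_0$. This interval is $[0,1]$ in (a), (b) and $[-1/2,3/2]$ in (c)–(e). The only zero of $b$ in $I_0$ is $z$, and it is simple.

"Near $\lambda_0$" always includes the condition $|\lambda|\le|\lambda_0|$. For such $\lambda$, $f$ is S-unimodal: it has negative Schwarzian derivative and one quadratic critical point $c$, which is independent of $\lambda$. Its boundary fixed point $\beta$ is repelling. Let $I$ be the invariant interval with endpoints $f(c)$ and $f^2(c)$, and put $A=I\times\{0\}$.

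We call $\lambda$ **good** if $f$ is topologically mixing on $I$ and has an ergodic invariant probability $\mu$, with support $I$ and density in $L^p$ for some $p>1$, such that

$$\chi=\int\log|f'|\,d\mu>0,\qquad \chi_\perp=\int\log|b|\,d\mu<0.$$

The **basin** $B(A)$ is the set of points whose orbit $(u_n,v_n)$ reproduces the statistics of $A$:

- (B1) its distance to $A$ tends to zero;
- (B2) $\frac1n\sum_{j<n}\delta_{u_j}\to\mu$ weakly;
- (B3) $\frac1n\sum_{N\le j<n}\log|f'(u_j)|\to\chi$ for some $N$.

In (c)–(e) we write $A_y$ for $A$. The segment $A_x=\sigma(A_y)$ and its basin are defined in the same way, with $u=x$.

**Theorem 1.** *For $T_1$ and for $T_3$, every interval $(\lambda^*-\varepsilon,\lambda^*)$ contains a set of parameters of positive Lebesgue measure with the following property. The diagonal segment $A\subset(0,1)^2$ has a basin of positive area, and this basin is riddled: every open set that meets it in positive area contains an open set of points escaping to infinity.*

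**Theorem 2.** *For $S$ and $T_2$ (with $\lambda_0=-2$) and for $T_3$ (with $\lambda_0=-1/2$), every interval $(\lambda_0,\lambda_0+\varepsilon)$ contains a set of parameters of positive Lebesgue measure with the following property. The basins $B(A_x)$ and $B(A_y)$ have positive area and are intermingled: every open set that meets one in positive area meets the other in positive area. For $T_3$ this also holds at $\lambda=-1/2$.*

Under $T_1$ the two segments are exchanged at each step, and the two basins of Theorem 2 are the two phases of this oscillation.

We use the following known results on S-unimodal maps. A restrictive interval is an interval around $c$ that is periodic, of period at least two.

- **(U1)** [12,13] If $f$ is Collet–Eckmann, it has a unique absolutely continuous invariant probability. This measure is ergodic, describes almost every orbit, has $\chi>0$, and has density in $L^p$ for $p<2$. This applies when $c$ lands on a repelling cycle. In that case all cycles are repelling, and if there is no restrictive interval, then $f$ is mixing on $I$ and the measure has support $I$.
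- **(U2)** (Mañé; see [12, Ch. III]) If all cycles are repelling and $V$ is a neighbourhood of $c$, the points avoiding $V$ for $m$ steps have total length at most $K\gamma^m$, with $\gamma<1$. The same constants work for nearby maps.
- **(U3)** [14] In an analytic family containing a map with a hyperbolic attracting cycle, almost every map without such a cycle is Collet–Eckmann.
- **(U4)** [11] Suppose an $n$-cycle undergoes a generic saddle-node bifurcation at $\lambda'$, and $f_{\lambda'}$ has no restrictive interval of period less than $n$. Then, for a parameter set of positive one-sided density at $\lambda'$, there are absolutely continuous invariant probabilities with support $I$. They converge weakly to the uniform measure on the cycle as $\lambda\to\lambda'$ in this set.

Below, $K$ denotes constants whose value may change.

**Lemma 1.** *In each case $f_{\lambda_0}$ has a repelling cycle in the interior of $I_0$ whose continuation $C$ satisfies $\prod_C|b|<1$ for $\lambda\ne\lambda_0$ near $\lambda_0$.*

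*Proof.* All cycles of $f_{\lambda_0}$ are repelling, so they persist.

(a) Take $\lambda=\lambda^*$ and $u_0\in[0.332,1/3]$. Then $u_1\in(0.65,0.66)$, $u_2\in(0.992,1)$ and $u_3<0.05$. Since $f(u)<2u$ on $(0,1]$, we get $u_4,u_5,u_6<0.4<c$. Monotonicity and direct substitution give:

| $u_0$ | $u_1$ | $u_2$ | $u_3$ | $u_4$ | $u_5$ | $u_6$ | $u_7$ |
|---|---|---|---|---|---|---|---|
| $0.332$ | $<0.657$ | $>0.9935$ | $<0.0382$ | $<0.0608$ | $<0.1003$ | $<0.1743$ | $<0.326$ |
| $1/3$ | $>0.6595$ | $<0.9927$ | $>0.042$ | $>0.067$ | $>0.111$ | $>0.195$ | $>0.369$ |

Hence a 7-cycle passes through $[0.332,1/3]$. Along it, $\prod|b|<0.008\cdot2.5\cdot6\cdot1.5^4<1$.

(b) The fixed point $u_*\in(0,1)$ has $b(u_*)=1-\lambda u_*\in(-1,1)$.

(c), (d) The points of the 2-cycle have sum $(\lambda+1)/\lambda$ and product $(\lambda+1)/\lambda^2$. Thus $\prod b=(2\lambda+3)^2<1$ for $-2<\lambda<-1$.

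(e) At $\lambda_0$, in the variable $u=\frac12+\cos\vartheta$, the map $f$ doubles $\vartheta$ and $b=(6\cos\vartheta-5)/4$. On the 3-cycle through $\vartheta=2\pi/9$, the values of $2\cos\vartheta$ are the roots of $t^3-3t+1$. Hence $\prod|b|=17/64$. ∎

We say that $\zeta$ **reaches $w$ regularly** if $f^m(\zeta)=w$ and none of $\zeta,\dots,f^{m-1}(\zeta)$ equals $c$ or $z$. Then $T^m$ is a local diffeomorphism at $(\zeta,0)$, because $\det DT(u,0)=f'(u)b(u)$.

**Lemma 2.** *Let $w$ lie in a fixed compact subset of the interior of $I_0$. Let $\lambda$ be near $\lambda_0$, with $f$ mixing on $I$. The points that reach $w$ without meeting $c$ are dense in $I$. If $f(z)\ne w$, so are those that reach $w$ regularly.*

*Proof.* Near $\lambda_0$, three generations of preimages of $w$ form a complete binary tree in the interior of $I$, avoiding $c$. Choose a nonperiodic preimage $w'$ of $w$. If $f(z)\neq w$, then $w'\ne z$.

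Any orbit contains at most one of the four second preimages of $w'$. Discard the one on the orbit of $c$, if any. Discard also the one on the orbit of $z$, or the two mapped to $z$; these alternatives exclude each other. At least one point remains. Its preimages are dense by mixing, and they have the required properties. ∎

**Proposition 3.** *In each case there are, arbitrarily near $\lambda_0$, a set of good parameters of positive measure and infinitely many good parameters with finite critical orbit.*

*Proof.* If $f_{\lambda'}$ is mixing on $I$, the restrictive intervals of $f_\lambda$ have length tending to zero as $\lambda\to\lambda'$. Otherwise two consecutive images of such an interval would both cover most of $I$.

Apply this with $\lambda'=\lambda_0$. If $\lambda$ is near $\lambda_0$ and $c$ lands on $C$, a restrictive interval would contain $c$ and a point of $C$, so none exists. By (U1), such a parameter is good as soon as $\chi_\perp<0$.

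*Step 1: landing on $C$.* The preimages $w_i$ of a point of $C$ under the branch fixing $\beta$ converge to $\beta$. We have $f^2(c)=\beta$ at $\lambda_0$, but not at nearby parameters. The intermediate value theorem, applied to $f^2(c)-w_i$, gives $\lambda_1\ne\lambda_0$, arbitrarily near $\lambda_0$, with $f^N(c)\in C$ for some $N$.

*Step 2: transversally attracting windows.* We use the classical rescaling near a homoclinic orbit (compare [15]). Let $k$ be twice the period of $C$. Near $f_{\lambda_1}^N(c)$, take a coordinate $t$, analytic also in $\lambda$, in which $f^k$ is $t\mapsto\omega t$ with $\omega>1$. Take the chart so small that the $k$-step product of $|b|$ on it is bounded by a constant less than one. Write

$$t\big(f^N(c+s)\big)=\alpha(\lambda)+s^2G(s,\lambda),\qquad G_0=G(0,\lambda)\ne0.$$

We have $\alpha(\lambda_1)=0$. Also $\alpha\not\equiv0$, since otherwise the polynomial identity $f^{N+k}(c)=f^N(c)$ would hold for all $\lambda$, whereas $c$ escapes for large $|\lambda|$.

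Choose in the chart a preimage $t_*$ of $c$, with the sign that $\alpha$ has just to the right of $\lambda_1$. Let $M$ be the time it takes to reach $c$. It continues analytically, and

$$f^M(t)-c=(t-t_*)E(t,\lambda),\qquad E_0=E(t_*,\lambda)\ne0.$$

For large $j$, put $n=N+kj+M$ and $s=X/(\omega^jG_0E_0)$. In the variable $X$, the map $f^n$ becomes

$$R(X)=\frac{E}{E_0}\Big(\kappa+\frac{G}{G_0}X^2\Big),\qquad \kappa=G_0E_0^2\,\omega^j(\omega^j\alpha-t_*).$$

The function $\kappa$ has a zero exponentially close to $\lambda_1$. Near that zero, $|\alpha'/\alpha|\asymp|\lambda-\lambda_1|^{-1}\gg j$, so $|d\kappa/d\lambda|\ge\omega^j$. We can therefore use $\kappa\in[-3,3]$ as the parameter. For $|X|\le3$, both $s$ and $t-t_*$ are $O(\omega^{-j})$. Hence $R$ and $\partial_XR$ converge to $\kappa+X^2$ and $2X$, in the $C^1$ sense in $(X,\kappa)$.

An orbit starting in $\{|X|\le3\}$ stays at distance at least $\theta>0$ from $c$ at times $1,\dots,n-1$, with $\theta$ independent of $j$. It spends all but $N+M$ steps near $C$. So its $n$-step product of $|b|$ is below $1/2$ for large $j$. Fix such a $j$. Every invariant probability $\nu$ carried by

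$$\mathcal O=\bigcup_{i<n}f^i\{|X|\le3\}$$

then has $\int\log|b|\,d\nu<0$. This integral is upper semicontinuous in $(\lambda,\nu)$, so the inequality persists for nearby parameters and weakly nearby measures.

*Step 3: positive measure.* Near $(X,\kappa)=(1/2,1/4)$ there is a generic saddle-node of period $n$. A restrictive interval of smaller period would have length at least $\theta$. For large $j$ this contradicts the opening remark with $\lambda'=\lambda_1$.

Now (U4) gives a parameter set of positive measure with $\operatorname{supp}\mu=I$, and Step 2 gives $\chi_\perp<0$. By (U3) and (U1), almost all these measures are ergodic, with $L^p$ density and $\chi>0$. In particular $f$ is transitive on $I$. It also has a 3-cycle, inherited from $\lambda_0$, so it is mixing.

*Step 4: finite critical orbits.* For $\kappa$ near $-2$, let $X_+$ be the fixed point of $R$ near $2$. The difference $R^2(0)-X_+$ vanishes at some $\kappa_2$ near $-2$ and is positive just below $\kappa_2$. At $\kappa_2$ the interval $[R(0),X_+]$ is invariant, so orbits starting close to $c$ remain in $\mathcal O$.

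Before fixing $j$, use Lemma 2 at $\lambda_1$ to choose a point $t_{**}$ close to $t_*$ that reaches $C$ without meeting $c$. Take $t_{**}-t_*$ with the sign of $G_0$. Continue this point in $\lambda$. It corresponds to a value $X_{**}\asymp\omega^{j/2}$, and $R'>2$ on $[X_+,X_{**}]$. The backward iterates $X_i$ of $X_{**}$ in this interval decrease to $X_+$.

The intermediate value theorem gives parameters tending to $\kappa_2$ at which $R^2(0)=X_i$. At these parameters $c$ lands on $C$, and the postcritical sets avoid a fixed neighbourhood of $c$. Let $\mu_i$ be the measures from (U1).

Choose a small interval $V$ around $c$ whose double avoids these postcritical sets. By the Koebe principle, all inverse branches have uniformly bounded distortion on $V$. Since $\mu_i$ is the limit of averaged images of Lebesgue measure, its density on $V$ is bounded uniformly in $i$.

By (U2), and because $c$ is quadratic, the points of $V$ with return time greater than $m$ have $\mu_i$-measure at most $K\gamma^{m/2}$. Kac's formula gives

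$$\mu_i\Big(\bigcup_{l\le m}f^l(V)\Big)\ge1-K\gamma^{m/2}.$$

Thus every weak limit of $(\mu_i)$ is an invariant measure at $\kappa_2$ carried by $\mathcal O$. By Step 2, $\chi_\perp<0$ for large $i$. ∎

## 3 Fractal basins

Fix a good parameter. Choose $\delta,a>0$ so that $m(u)=|b(u)|+\delta$ satisfies $\int\log m\,d\mu<-a$. Fix $0<\varepsilon<\min(a,\chi)/10$. For $\xi$ near $I$ and $(u,v)$ in a small fixed neighbourhood of $(\xi,0)$,

$$
\begin{gathered}
|\partial_uu'-f'(\xi)|\le K(|u-\xi|+|v|),\qquad |\partial_vu'|\le K,\\
|\partial_uv'|\le K|v|,\qquad |\partial_vv'|\le m(\xi),\qquad |v'|\le m(\xi)|v|.
\end{gathered}
\tag{1}
$$

Call a point of $B(A)$ **typical** if the averages of $\log|b(u_j)|$, taken from some time on, also converge to $\chi_\perp$. The next lemma is a stable manifold result in the spirit of [5]. We give a proof that allows for the critical points of $T$.

**Lemma 4.** *Let $J$ be a closed interval whose interior meets $I$. For small $\rho>0$, every graph $v=\varphi(u)$ over $J$ with $|\varphi|,|\varphi'|\le\rho^2$ contains a set of typical points of positive length. In particular, every neighbourhood of a point of $A$ meets $B(A)$ in positive area.*

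*Proof.* For $\xi\in I$ write $\xi_n=f^n(\xi)$, $L_n=|(f^n)'(\xi)|$ and $W_n=\prod_{j<n}m(\xi_j)$. By Birkhoff's theorem, the interior of $J$ contains a compact set $\Gamma$ of positive length on which $(\xi,0)$ is typical and

$$K^{-1}e^{(\chi-\varepsilon)n}\le L_n\le Ke^{(\chi+\varepsilon)n},\qquad W_n\le Ke^{-an}.$$

In particular $L_n/L_{k+1}\le Ke^{2\varepsilon n}$ for $k\ge n$.

Fix $\xi\in\Gamma$. Given a sequence with $|e_n|\le\rho e^{-an/2}$, put

$$u_n=\xi_n+e_n,\qquad v_0=\varphi(u_0),\qquad v_{n+1}=v_nh(u_n,v_n).$$

Then $|v_n|\le\rho^2W_n$, and

$$r_n=f(u_n)+v_ng(u_n,v_n)-\xi_{n+1}-f'(\xi_n)e_n=O(\rho^2e^{-an}).$$

Define a new sequence by

$$\hat e_n=-\sum_{k\ge n}\frac{r_k}{(f^{k+1-n})'(\xi_n)}=O\big(\rho^2e^{(2\varepsilon-a)n}\big).$$

For small $\rho$ this is a continuous self-map of a product of compact intervals. It has a fixed point by the Schauder–Tychonoff theorem. The fixed point is a true orbit, starting on the graph and exponentially asymptotic to $(\xi_n,0)$. Since $|f'(\xi_n)b(\xi_n)|=e^{o(n)}$, this orbit is typical.

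Now compare the orbits obtained from distinct points $\xi,\tilde\xi\in\Gamma$. Put $d_j=|\xi_j-\tilde\xi_j|$, $X_j=|u_j-\tilde u_j|$ and $Y_j=|v_j-\tilde v_j|$. Let $n$ be the first time at which $d_n>4\rho e^{-an/2}$.

For $j<n$, all four abscissas lie within $5\rho e^{-aj/2}$ of $\xi_j$. On that interval $f'=f'(\xi_j)(1+O(\rho e^{-aj/4}))$. Hence $d_j\ge L_jd_0/2$ for $j\le n$, and $n$ is finite. By (1), for $j<n$,

$$X_{j+1}\le|f'(\xi_j)|(1+K\rho e^{-aj/4})X_j+KY_j,$$

$$Y_{j+1}\le m(\xi_j)Y_j+K\rho^2W_jX_j,\qquad Y_0\le\rho^2X_0.$$

Suppose $X_i\le2L_iX_0$ for $i\le j$. The second inequality gives

$$Y_j\le K\rho^2W_je^{(\chi+\varepsilon)j}X_0\le K\rho^2e^{-aj/2}L_{j+1}X_0.$$

The errors in the first inequality are therefore summable and small, and $X_{j+1}\le2L_{j+1}X_0$. By induction,

$$2L_nX_0\ge X_n\ge d_n/2\ge L_nd_0/4.$$

Thus $d_0\le8X_0$. The set $\Gamma$ is a Lipschitz image of the set of initial abscissas, which consequently has positive outer length. The typical points form a Borel set, so the first assertion follows. The second follows by taking $\varphi$ constant and using Fubini's theorem. ∎

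Let $\mathcal N=\bigcup_n\{\det DT^n=0\}$. It has zero area, because each determinant is a nonzero polynomial. The next proof uses a form of hyperbolic times [16].

**Lemma 5.** *Let $U$ be a neighbourhood of $p\in B(A)\setminus\mathcal N$. Along a sequence of times $n$, the sets $T^n(U)$ contain graphs $\gamma_n$ converging in $C^1$ to a segment $J\times\{0\}$ centred on $A$. All but countably many points of $\gamma_n$ come from $U\setminus\mathcal N$. If $p$ is typical, $\gamma_n$ can be taken in the interior of $T^n(U)$.*

*Proof.* Let $\psi=f'$, or $\psi=f'b$ if $p$ is typical. Along the orbit of $p$, put $D_n=|f'(u_n)|$ and $\psi_n=|\psi(u_n)|$. Convergence of the averages gives $D_n,\psi_n=e^{o(n)}$.

From a large time on, choose $H_n\ge|v_n|$, $H_n>0$, with $H_{n+1}=m(u_n)H_n$. Then $H_n=O(e^{-an})$. Starting from zero at that time, define

$$t_{n+1}=e^{\varepsilon}(t_n+K/\delta)/D_n.$$

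Products of the $D_j$ up to time $n$ equal $e^{\chi n+o(n)}$, so $t_n\le e^{o(n)}$. Hence $s_n=t_nH_n$ is exponentially small.

Fix a small $\eta>0$. For large $n$, consider a graph through $T^np$ over $|u-u_n|\le\ell$, with $\ell\le\eta\psi_n$, height at most $H_n$ and slope at most $s_n$. By (1), $T$ stretches it horizontally by at least $e^{-\varepsilon}D_n$. The image is a graph of height at most $H_{n+1}$ and slope at most

$$e^{\varepsilon}\big(KH_n+m(u_n)s_n\big)/D_n\le s_{n+1}.$$

If $\psi=f'b$, then $\det DT=f'b+O(v)$ does not vanish on the original graph.

At a large time $N$, start with a short horizontal segment through $T^Np$. Take it inside the diffeomorphic image of a neighbourhood of $p$ in $U$. Trimming and iterating gives graphs with half-lengths

$$\ell_{n+1}=e^{-\varepsilon}D_n\min(\ell_n,\eta\psi_n).$$

Choose $\theta>0$ so small that

$$\Phi=\log|f'|-\varepsilon+\min\big(0,\log(|\psi|/\theta)\big)$$

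has positive integral. The sums of $\Phi$ along the orbit tend to $+\infty$. At their infinitely many record times $n$, we have $\sum_{k\le j<n}\Phi(u_j)\ge0$ for all $N\le k<n$. The recursion then gives $\ell_n\ge\min(\ell_N,\eta\theta)$.

Pass to a subsequence along which $u_n$ converges. This gives the graphs $\gamma_n$, and in the typical case they lie in the interior of $T^n(U)$. Finally, each $\det DT^k$ is nonzero at $T^Np$, so it has only finitely many zeros on the initial segment. ∎

**Lemma 6.** *Let $\lambda$ be good and near $\lambda_0$, and let $w$ be as in Lemma 2, with $f(z)\ne w$. If an open set $U$ meets $B(A)$ in positive area, then the interiors of its iterates contain arcs converging to a segment of $\{v=0\}$ around $(w,0)$.*

*Proof.* Apply Lemma 5 to a point of $(U\cap B(A))\setminus\mathcal N$. By Lemma 4, the resulting graphs eventually contain uncountably many typical points. So $U\setminus\mathcal N$ contains a typical point.

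Apply Lemma 5 again, to this point. By Lemma 2, the new limit interval has in its interior a point $\zeta$ that reaches $w$ regularly. Map the arcs forward by the corresponding local diffeomorphism at $(\zeta,0)$. ∎

We now turn to cases (a) and (b). On $\Omega=\{|x|>10,\ |y|>10\}$, each step at least doubles $|x|$ and $|y|$. Thus $B_\infty=\bigcup_nT^{-n}(\Omega)$ is an open set of escaping points.

**Lemma 7.** *For $\lambda$ near $\lambda^*$ there is a periodic point $q$ of $f$, continuous in $\lambda$ and interior to $I$, such that $f(z)\ne q$ and the corresponding diagonal point lies in $\overline{B_\infty}$.*

*Proof.* First let $\lambda=\lambda^*$. We show that the diagonal point $x=y=c$ lies in $\overline{B_\infty}$.

On the line $u=c$ we have $u'=1+O(v^2)$ and $v'=b(c)v+O(v^3)$, with $b(c)\ne0$. So a short arc of this line, on one side of the diagonal, maps into $\{x<1<y\}$. Its second image runs from the origin into $\{x>0,\ y<0\}$.

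- For $S$, while $0<x<1$ and $-1/3<y<0$, the next $x$ lies in $(0,1)$ and $y'\le\lambda y$. Hence some image of the arc contains a point with $y=-1/3$ and $0<x<1$.
- For $T_3$, while $0<x<1$ and $y<0$, we have $y'<0$ and $x'\ge4\lambda x(1-x)$. Hence some image contains a point with $x=1$ and $y<0$.

In both cases the next iterate of that point lies on the negative $y$-axis, and its orbit tends to infinity along the axis.

A small closed disc around the initial point of this orbit has a connected image in the strip $\{|x|<1/4,\ |y|>100\}$. This image meets the axis but is not contained in it. In the strip, each step at least doubles $|x|$ and $|y|$. By connectedness, a later image contains a point with $|x|=1/4$ and $|y|>100$. That point maps into $\Omega$, which proves the claim.

The point $c$ is not periodic, so one of its two preimages is off the orbit of $z$. The preimages of that point are dense in $[0,1]$ and reach $c$ regularly. Hence the whole diagonal of the unit square lies in $\overline{B_\infty}$.

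We next find a cycle that repels in both directions.

- For $S$, the fixed point $q>2/3$ has $b(q)=1-4\lambda q<-1$.
- For $T_3$, we have $f^2(1/5)>0.35$ and $f^2(1/4)<0.18$. So there is a point $q\in(1/5,1/4)$ of period two, with $f(q)\in(0.8,1)$. It satisfies $|b(q)b(f(q))|>3\cdot0.7>1$.

In both cases $f(z)=4\lambda/9\ne q$.

For all $\lambda$ near $\lambda^*$, a local inverse of $T^2$ contracts a fixed neighbourhood of this periodic point towards its continuation. This neighbourhood meets $B_\infty$ at $\lambda^*$, and therefore at nearby parameters. The backward iterates of a point of the intersection lie in $B_\infty$ and converge to the periodic point. ∎

*Proof of Theorem 1.* Let $\lambda$ be good and near $\lambda^*$. By Lemma 4, $B(A)$ has positive area. Let an open set $U$ meet it in positive area.

Apply Lemma 6 with $w=z$, noting that $f(z)=4\lambda/9\ne z$. Since $b$ changes sign at $z$, the interior of an iterate of $U$ contains a point $P$ near $(z,0)$ with $h(P)=0$. The explicit formulas are

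$$S:\quad u'=f(u)+\lambda(3u-4)v^2,\qquad h=b(u)+3\lambda v^2,$$

$$T_3:\quad u'=f(u)-\lambda(1+3u)v^2,\qquad h=b(u)-3\lambda v^2.$$

In both cases, substitution gives $\det DT=-16\lambda^2v^2$ on the curve $h=0$. So either $P$ already lies on $A$, or $T$ is a local diffeomorphism at $P$ and maps it onto $A$, near $(f(z),0)$.

Either way, an iterate of $U$ contains a disc centred on $A$. By Lemma 2, a further iterate contains a neighbourhood of $(q,0)$. By Lemma 7, $U$ meets the open set $B_\infty$.

The sets $B(A)$ and $B_\infty$ are the same for $S$ and $T_1$. Proposition 3 supplies the parameters. ∎

The numerical studies [2,4] find that the bounded attractors disappear at $\lambda\approx1.084$ for symbiosis and at $\lambda\approx1.206$ for competition. Theorem 1 shows that, for a positive measure of larger parameters, a set of initial populations of positive area again persists for all time.

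## 4 Multistability and fractal boundaries

*Proof of Theorem 2.* Let $\lambda$ be good and near $\lambda_0$. Let $Q=\sigma$ for $S$ and $T_3$, and $Q=F$ for $T_2$. The map $Q$ commutes with $T$ and is a local diffeomorphism outside a null set. The definitions give

$$Q^{-1}B(A_y)=B(A_x),\qquad Q^{-1}B(A_x)=B(A_y).$$

Lemma 4 therefore implies that every disc centred on $A_x$ meets $B(A_x)$ in positive area.

Let an open set $U$ meet $B(A_y)$ in positive area. The point $0$ is interior to $I$, and $f(z)\ne0$. By Lemma 6 with $w=0$, the interior of an iterate of $U$ contains an arc crossing the $x$-axis close to the origin. This iterate contains a disc centred on $A_x$, so it meets $B(A_x)$ in positive area.

Smooth maps send null sets to null sets, so $U$ itself meets $B(A_x)$ in positive area. Applying $Q$ gives the converse implication. Proposition 3 supplies the parameters.

For $T_3$ at $\lambda=-1/2$, the map $f$ is a Chebyshev map and $\mu$ is the arcsine law on $[-1/2,3/2]$. For this law, $\int\log|u-w|\,d\mu=\log\frac12$ at every point $w$ of the interval. Since $|f'|=4|u-\frac12|$ and $|b|=\frac32|u-\frac43|$,

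$$\chi=\log2,\qquad\chi_\perp=\log\tfrac34<0.$$

So this parameter is good. ∎

For $S$ and $T_2$ at $\lambda=-2$, the same calculation gives $\chi_\perp=\log3>0$. There the negative exponents really come from the selection made in Proposition 3.

Both theorems also hold at the good parameters with finite critical orbit given by Proposition 3. At these parameters, and at $\lambda=-1/2$ for $T_3$, the definition of the basin simplifies.

**Proposition 8.** *At a good parameter with finite critical orbit, (B1) and (B2) imply (B3).*

*Proof.* Conditions (B1), (B2) and (1) give $|v_n|\le Ke^{-an}$. Put $\Delta_n=-\log|u_n-c|$, and let $\Lambda\ge2$ be a Lipschitz constant for $f$ near $I$. For large $n$,

$$|u_{n+k}-f^k(c)|\le K\Lambda^k(e^{-\Delta_n}+e^{-an}).$$

Let $P_\tau$ be the closed $\tau$-neighbourhood of the finite postcritical set, with $\tau$ so small that $c\notin P_\tau$. If $n$ and $\Delta_n$ exceed a threshold $\Delta(\tau)$, the next $\min(\Delta_n,an)/K$ iterates lie in $P_\tau$. Here $K$ is independent of $\tau$, and these blocks of times are disjoint.

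By (B2), the upper frequency of visits to $P_\tau$ is at most $\mu(P_\tau)$, which tends to zero with $\tau$. It follows first that $\Delta_n<an$ for all large $n$. Then, for large $N$,

$$\limsup_{n\to\infty}\frac1n\sum_{\substack{N\le j<n\\ \Delta_j>\Delta(\tau)}}\Delta_j\le K\mu(P_\tau).$$

The function $\log|f'(u)|-\log|u-c|$ is continuous near $I$. Together with (B2), this gives (B3). ∎

Finally, let $D(A)$ be the set of all points with bounded orbit and $\omega$-limit set $A$, with no condition on their statistics.

**Corollary 9.** *At the parameters of Theorem 1, $\partial D(A)\cap\partial B_\infty$ has positive area. At those of Theorem 2, $\partial D(A_x)\cap\partial D(A_y)$ has positive area. Both sets have Hausdorff dimension two.*

*Proof.* We have $B(A)\subset D(A)$. Every neighbourhood of a Lebesgue density point of $B(A)$ meets $B(A)$ in positive area. By the theorems, it also meets the other basin, which is disjoint from $D(A)$. So almost every point of $B(A)$ lies on the common boundary. ∎

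Two questions are not settled here. The riddling statements concern $B(A)$, and we have not excluded an open set of orbits that approach $A$ with other statistics. Also, our attractors lie on invariant lines, so we make no claim about the order 52 rings pictured in [1].
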